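\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{Dimensional Differences Between Faces of Nonnegative Forms and Sums of Squares via Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blekherman, Iliman and Kubitzke compared the dimensions of the faces that a finite set of zeroes cuts out of the cone of nonnegative forms and the cone of sums of squares. We prove their theorems on ternary forms and quaternary quartics using only polynomial interpolation. Their main step, which rested on regularity and minimal free resolutions, is replaced by two identities between Lagrange forms. The equality that they state for ternary forms holds for generic sets, but we show that it fails for some $d$-independent sets whenever $d\geq 4$. We compute the difference between the symbolic and the ordinary square in degree $2d$ for every $d$-independent set in the plane, and so obtain their theorem in all cases in which it is true.
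\end{abstract}

\maketitle

\section{Introduction}

Fix $n\geq 2$ and $d\geq 1$, and write $H_j$ for the space of real forms of degree $j$ in $n$ variables. Inside $H_{2d}$ lie the cone $P_{n,2d}$ of nonnegative forms and the cone $\Sigma_{n,2d}$ of sums of squares. A finite set $\Gamma\subset\RR\PP^{n-1}$ determines the faces
$$P_{n,2d}(\Gamma)=\{f\in P_{n,2d} \mid f|_\Gamma=0\},\qquad \Sigma_{n,2d}(\Gamma)=\{f\in \Sigma_{n,2d} \mid f|_\Gamma=0\}.$$
Hilbert's construction \cite{Hilbert} of nonnegative forms that are not sums of squares rests on a difference between the dimensions of two such faces, as Reznick explains in \cite{Reznick}. Blekherman, Iliman and Kubitzke \cite{BIK} asked how large $\Gamma$ must be for a difference to appear.

The problem is algebraic. Let $I=I(\Gamma)$ be the vanishing ideal of $\Gamma$, with graded pieces $I_j$. We call a form \emph{singular} at a point if it vanishes there to order at least two. The symbolic square $I^{(2)}$ is spanned by the forms that are singular at all points of $\Gamma$. If $UV$ denotes the span of the products of elements of $U$ and $V$, then
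$$I_dI_d\;\subset\; I^2_{2d}=\sum_{j=0}^d I_jI_{2d-j}\;\subset\; I^{(2)}_{2d}.$$
The face $\Sigma_{n,2d}(\Gamma)$ spans the first of these spaces. The face $P_{n,2d}(\Gamma)$ spans the last one under the following hypothesis from \cite{BIK}.

\begin{definition}
The set $\Gamma$ is \emph{$d$-independent} if
\begin{itemize}
\item[(a)] every common zero of $I_d$ in $\CC\PP^{n-1}$ belongs to $\Gamma$, and
\item[(b)] for each $s\in\Gamma$, the $|\Gamma|$ values on $\Gamma$ and the $n-1$ first partial derivatives at $s$, taken in an affine chart, are linearly independent functionals on $H_d$.
\end{itemize}
\end{definition}

The main theorem of \cite{BIK}, Theorem 1.6 there, makes two assertions about $d$-independent sets $\Gamma\subset\RR\PP^2$:
\begin{align}
\dim I^{(2)}_{2d}&=\dim I^2_{2d} &&\text{if }\ |\Gamma|\leq\tbinom{d+1}{2},\label{eq:equal}\\
\dim I^{(2)}_{2d}&>\dim I^2_{2d} &&\text{if }\ \tbinom{d+1}{2}+1\leq|\Gamma|\leq\tbinom{d+1}{2}+d-2.\label{eq:strict}
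\end{align}
\emph{In this generality \eqref{eq:equal} is false.} The ten points $(t,t^3)$, $t=1,\dots,10$, are $4$-independent and no three are collinear, yet the two dimensions are $15$ and $14$ (Example \ref{ex:cubic}). The argument in \cite{BIK} applies results about generic points, which are also the subject of the question posed there. We prove \eqref{eq:strict} as stated, and \eqref{eq:equal} for every set for which it is true.

Put $r_j=\dim H_j-\dim I_j$. Thus $r_j=|\Gamma|$ says that forms of degree $j$ take arbitrary values on $\Gamma$. This holds for a generic set of at most $\dim H_j$ points, because each new point can be chosen off the zero set of a form vanishing at the earlier ones. For $n=3$ we have $\dim H_{d-1}=\binom{d+1}{2}$, so the next theorem contains the generic case of \eqref{eq:equal}.

\begin{theorem}\label{thm:lagrange}
Let $\Gamma\subset\RR\PP^{n-1}$ be a finite set with $r_{d-1}=|\Gamma|$. Then $I^{(2)}_{2d}=I^2_{2d}=I_dI_d$.
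\end{theorem}

In the plane, every $d$-independent set is reduced to this case by removing points.

\begin{theorem}\label{thm:ternary}
Let $\Gamma\subset\RR\PP^2$ be $d$-independent, and put $a=|\Gamma|-r_{d-1}$ and $h=r_{d-1}-r_{d-2}$. Then
\begin{equation}\label{eq:gap}
\dim I^{(2)}_{2d}-\dim I^2_{2d}=\sum_{i=1}^{a}(h-1-i),
\end{equation}
and all terms of the sum are nonnegative. In particular:
\begin{itemize}
\item[(i)] $I^{(2)}_{2d}=I^2_{2d}$ if and only if $a=0$ or $(a,h)=(1,2)$.
\item[(ii)] If $\binom{d+1}{2}+1\leq|\Gamma|\leq\binom{d+1}{2}+d-2$, then $\dim I^{(2)}_{2d}>\dim I^2_{2d}$.
\end{itemize}
\end{theorem}

\begin{cor}\label{cor:ternary}
Let $\Gamma\subset\RR\PP^2$ be $d$-independent. Then $\dim P_{3,2d}(\Gamma)=\dim\Sigma_{3,2d}(\Gamma)$ if and only if $a=0$ or $(a,h)=(1,2)$. The dimensions agree for generic sets of at most $\binom{d+1}{2}$ points, and they differ whenever $\binom{d+1}{2}+1\leq|\Gamma|\leq\binom{d+1}{2}+d-2$.
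\end{cor}

We also give a short proof of the second theorem of \cite{BIK} and its corollary, Theorem 1.8 and Corollary 1.9 there, which need no correction.

\begin{theorem}\label{thm:quartic}
Let $\Gamma\subset\RR\PP^3$ be in general linear position, that is, any four or fewer of its points are linearly independent.
\begin{itemize}
\item[(i)] If $|\Gamma|=6$, then $\dim\Sigma_{4,4}(\Gamma)=\dim I^2_4=10$ and $\dim P_{4,4}(\Gamma)=\dim I^{(2)}_4=11$.
\item[(ii)] If $|\Gamma|\leq5$, then these four dimensions are equal.
\end{itemize}
\end{theorem}

Let us compare with earlier work. The proof of \eqref{eq:equal} in \cite{BIK} uses saturation, Castelnuovo--Mumford regularity and the minimal free resolution of $\binom{d+1}{2}$ generic points, followed by a descending induction. The quickest route that we know in the literature is to quote the bound $\operatorname{reg}(I^2)\leq2\operatorname{reg}(I)$ for ideals of points, due to Geramita, Gimigliano and Pitteloud \cite{GGP} and to Chandler \cite{Chandler}; see also \cite[Section 2.3]{BH}. That bound implies Theorem \ref{thm:lagrange}, so the statement of this theorem is not new. Our contribution is its proof, which takes half a page, quotes no theorem, and needs neither homological algebra nor induction.

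For generic points, the size of the difference \eqref{eq:gap} was found by Blekherman, Iliman, Juhnke-Kubitzke and Velasco \cite{BIKV}, who take the generic case of \eqref{eq:equal} from \cite{BIK}. We have not seen the formula for arbitrary $d$-independent sets, although it can also be extracted from the known free resolution of $I^2$; see \cite[Section 2]{Cooper}. The idea of removing one point at a time occurs in \cite{BIK,BIKV}. The products $Qg$ in Lemma \ref{lem:product} are of the kind used by Hilbert (see \cite{Reznick} and \cite[Section 5.2]{BIK}), and the divided differences in its proof are those of the classical Bezoutian.

Section \ref{sec:faces} contains the proof of Theorem \ref{thm:lagrange} and the passage from ideals to faces. Ternary forms are treated in Section \ref{sec:ternary} and quaternary quartics in Section \ref{sec:quartic}. Section \ref{sec:example} gives the counterexamples to \eqref{eq:equal}.

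\section{Dimensions of faces in any number of variables}\label{sec:faces}

We fix a linear form $z$ without zeroes on $\Gamma$, and represent each $s\in\Gamma$ by the vector with $z(s)=1$. Let $L_s$ be the space of linear forms vanishing at $s$.

\subsection{Two identities between Lagrange forms}

\begin{proof}[Proof of Theorem \ref{thm:lagrange}]
For $s\in\Gamma$ choose $e_s\in H_{d-1}$ with value $1$ at $s$ and $0$ on $\Gamma\setminus\{s\}$. Then $L_se_s\subset I_d$. For distinct $s,t\in\Gamma$ we can write $z=u+v$ with $u\in L_s$ and $v\in L_t$. For every $\ell\in L_s\cap L_t$ this gives
\begin{align}
z^2e_se_t&=ze_t\,(ue_s)+ze_s\,(ve_t)\in ze_tI_d+ze_sI_d,\label{eq:one}\\
z\ell\, e_se_t&=(ue_s)(\ell e_t)+(\ell e_s)(ve_t)\in I_dI_d.\label{eq:two}
\end{align}

Let $f\in I^{(2)}_{2d}$. The space $H_d$ is spanned by $I_d$ and the forms $ze_s$, and $H_{2d}=H_dH_d$. So \eqref{eq:one} yields
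$$f\equiv\sum_{s\in\Gamma}ze_s\,(g_s+c_sze_s)\pmod{I_dI_d},\qquad g_s\in I_d,\quad c_s\in\RR.$$
At a point $s\in\Gamma$, the form $f$, the elements of $I_dI_d$ and the summands indexed by $t\neq s$ are all singular. Hence so is the summand indexed by $s$. As $ze_s$ does not vanish at $s$, it follows that $c_s=0$ and that $g_s$ is singular at $s$. It remains to show that $ze_sg_s\in I_dI_d$.

Write $g_s=\sum_i m_iq_i$, where the $m_i$ form a basis of $L_s$ and $q_i\in H_{d-1}$. Since $g_s$ is singular at $s$, all $q_i$ vanish at $s$. Thus $q_i-\sum_{t\neq s}q_i(t)e_t\in I_{d-1}$, and
$$g_s\equiv\sum_{t\neq s}\ell_te_t\pmod{L_sI_{d-1}},\qquad\text{where }\ \ell_t=\sum_iq_i(t)\,m_i.$$
Here $\ell_t\in L_s\cap L_t$, because $\ell_t(t)=g_s(t)=0$. Now multiply by $ze_s$. Each $z\ell_te_se_t$ lies in $I_dI_d$ by \eqref{eq:two}, and $ze_sL_sI_{d-1}=(L_se_s)(zI_{d-1})\subset I_dI_d$.
\end{proof}

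We note that the sets in Theorem \ref{thm:lagrange} are $d$-independent. The forms $ze_t$ and the space $L_se_s$ give (b). A common zero of $I_d$ outside $\Gamma$ would be a common zero of $I_{d-1}$ and of all $e_s$. These span $H_{d-1}$, so (a) holds.

\subsection{From ideals to faces}

The next lemma is standard. Part (iii) is Hilbert's perturbation argument, as presented in \cite{Reznick,BIK}, and is needed only for the statements about cones.

\begin{lemma}\label{lem:basic}
Let $\Gamma\subset\RR\PP^{n-1}$ be $d$-independent. Then:
\begin{itemize}
\item[(i)] Every subset of $\Gamma$ is $d$-independent.
\item[(ii)] $\dim I^{(2)}_{2d}=\dim H_{2d}-n|\Gamma|$.
\item[(iii)] $\Sigma_{n,2d}(\Gamma)$ spans $I_dI_d$, and $P_{n,2d}(\Gamma)$ spans $I^{(2)}_{2d}$.
\end{itemize}
\end{lemma}

\begin{proof}
By (b), for each $s\in\Gamma$ there is $Q_s\in H_d$ with value $1$ at $s$ and $0$ on $\Gamma\setminus\{s\}$, and the elements of $I_d$ have arbitrary gradients at $s$ in the chart $z=1$.

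(i) Condition (b) clearly passes to subsets, and the forms $Q_s$ show that (a) does.

(ii) The elements of $\RR Q_s^2+Q_sI_d$ are singular on $\Gamma\setminus\{s\}$ and have arbitrary value and gradient at $s$. So the $n|\Gamma|$ conditions defining $I^{(2)}_{2d}$ are independent.

(iii) The face $\Sigma_{n,2d}(\Gamma)$ consists of the sums of squares of elements of $I_d$, and these span $I_dI_d$. A nonnegative form is singular at its real zeroes, so $P_{n,2d}(\Gamma)\subset I^{(2)}_{2d}$. Let $p$ be the sum of the squares of a basis of $I_d$. It is positive off $\Gamma$, and near $s\in\Gamma$ it is at least a positive multiple of the squared distance to $s$. For $f\in I^{(2)}_{2d}$, the function $f/p$ is therefore bounded near $\Gamma$, and by compactness on all of $\RR\PP^{n-1}\setminus\Gamma$. For large $C$, then, $f=(Cp+f)-Cp$ is a difference of elements of $P_{n,2d}(\Gamma)$.
\end{proof}

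\section{The exact difference for ternary forms}\label{sec:ternary}

For generic points only a count remains, as in \cite{BIK}. If $|\Gamma|=\binom{d+1}{2}+a$ with $1\leq a\leq d-2$, then generically $I_{d-1}=0$ and $\dim I_d=d+1-a$, so
$$\dim I^{(2)}_{2d}-\dim I^2_{2d}\geq\binom{2d+2}{2}-3|\Gamma|-\binom{d+2-a}{2}=\frac{a(2d-3-a)}{2}>0.$$
When $I_{d-1}\neq0$, this count misses the products $I_{d-1}I_{d+1}$. One further lemma handles all $d$-independent sets.

We set $z=1$ and identify $H_j$ with the polynomials in $x,y$ of degree at most $j$. In particular, $I_{j-1}\subset I_j$. Let $\Gamma$ be $d$-independent with $a>0$. The evaluations at the points of $\Gamma$ are linearly dependent on $H_{d-1}$. So there are $o\in\Gamma$ and real numbers $c_s$ such that, with $\Gamma'=\Gamma\setminus\{o\}$,
\begin{equation}\label{eq:relation}
q(o)=\sum_{s\in\Gamma'}c_s\,q(s)\qquad\text{for all } q\in H_{d-1}.
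\end{equation}
Choose affine coordinates so that $o$ is the origin and each of $x,y$ takes distinct values at the points of $\Gamma$. Fix $Q\in H_d$ with value $1$ at $o$ and $0$ on $\Gamma'$, and put $M=xI_{d-1}+yI_{d-1}$.

\begin{lemma}\label{lem:product}
For $g\in I_d$, we have $Qg\in I^2_{2d}$ if and only if $g\in M$.
\end{lemma}

\begin{proof}
Since $xQ,yQ\in I_{d+1}$, we have $QM\subset I^2_{2d}$. Conversely, let $Qg=\sum_iu_iv_i$, where $u_i,v_i$ vanish on $\Gamma$ and $\deg u_i+\deg v_i\leq2d$. Define polynomials in two points $s=(x,y)$ and $t=(x',y')$ by
$$D_1u=\frac{u(x,y')-u(x',y')}{x-x'},\qquad D_2u=\frac{u(x,y)-u(x,y')}{y-y'},\qquad B(u,v)=D_1u\,D_2v+D_1v\,D_2u.$$
If $u$ and $v$ vanish at $s,t\in\Gamma$, then $B(u,v)(s,t)$ is a linear function of the product $uv$. Indeed, it equals
$$\frac{-2\,(uv)(x,y')}{(x-x')(y-y')}\quad\text{if }s\neq t,\qquad\qquad\frac{\partial^2(uv)}{\partial x\,\partial y}(s)\quad\text{if }s=t.$$
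Hence the polynomial $K=B(Q,g)-\sum_iB(u_i,v_i)$, of total degree at most $2d-2$, vanishes on $\Gamma'\times\Gamma'$. For $s=o$ and $t\in\Gamma'$ the same cancellation occurs, except for the term $Q(o)=1$ in $D_2Q$. This leaves $K(o,t)=g(0,y')/(x'y')$.

Consider the polynomial $w=K(o,\cdot)-\sum_{s\in\Gamma'}c_sK(s,\cdot)$. By \eqref{eq:relation}, the monomials of $K$ of degree at most $d-1$ in the first point contribute nothing to it, so $\deg w\leq d-2$. By the preceding paragraph, $g(0,y)-xy\,w(x,y)$ vanishes on $\Gamma'$. As $g(0,0)=0$, there are $u,v\in H_{d-1}$ with
$$g(0,y)-xy\,w=yv,\qquad g-yv=xu.$$
Since $x$ and $y$ have no zeroes on $\Gamma'$, both $v$ and $u$ vanish on $\Gamma'$. By \eqref{eq:relation} they vanish at $o$ as well, and so $g=xu+yv\in M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ternary}]
Write $\delta(\Gamma)$ for the left side of \eqref{eq:gap}. We use induction on $a$, the case $a=0$ being Theorem \ref{thm:lagrange}. Let $a>0$ and $J=I(\Gamma')$. We have $J_j=I_j$ for $j<d$ by \eqref{eq:relation}, and $J_j=I_j\oplus\RR Q$ for $j\geq d$. Hence the $d$-independent set $\Gamma'$ has invariants $(a-1,h)$, and
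$$J^2_{2d}=(I^2_{2d}+QI_d)\oplus\RR Q^2,$$
where the last sum is direct by evaluation at $o$. On passing from $\Gamma$ to $\Gamma'$, the ordinary square thus gains $\dim I_d-\dim M+1$ dimensions in degree $2d$, by Lemma \ref{lem:product}. The symbolic square gains $3$, by Lemma \ref{lem:basic}(ii). Therefore
$$\delta(\Gamma)-\delta(\Gamma')=\dim I_d-2-\dim M.$$
This number is nonnegative, since the elements of $M$ are singular at $o$, which by (b) imposes two independent conditions on $I_d$.

The solutions of $xu+yv=0$ with $u,v\in I_{d-1}$ are the pairs $(yw,-xw)$ with $w\in J_{d-2}=I_{d-2}$. So $\dim M=2\dim I_{d-1}-\dim I_{d-2}$. Using $\dim I_j=\binom{j+2}{2}-r_j$ and $r_d=|\Gamma|$, we obtain
$$\delta(\Gamma)-\delta(\Gamma')=1-(r_d-2r_{d-1}+r_{d-2})-2=h-1-a.$$
This proves \eqref{eq:gap}. Its terms are nonnegative and distinct, which gives (i).

In (ii) we have $d\geq3$ and $a=|\Gamma|-\binom{d+1}{2}+\dim I_{d-1}\geq1$. If $a=1$, then $I_{d-1}=0$ and hence $h=d\geq3$. So (ii) follows from (i).
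\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ternary}]
By Lemma \ref{lem:basic}(iii) and Theorems \ref{thm:lagrange} and \ref{thm:ternary}, it suffices to show that $I^2_{2d}=I_dI_d$ when $a=1$. The homogeneous parts of degree $d$ of the elements of $I_d$ form a space $W$ of dimension $\dim I_d-\dim I_{d-1}=d$. Thus $W$ is a hyperplane in the binary forms of degree $d$, and by (a) it has no common zero.

Let $\lambda$ be a functional on binary forms of degree $d+1$ that vanishes on $xW+yW$. The functionals $q\mapsto\lambda(xq)$ and $q\mapsto\lambda(yq)$ vanish on $W$, so they are linearly dependent. Hence $\lambda$ kills all multiples of some nonzero linear form, and it is a multiple of the evaluation at a point. As $W$ has no common zero, $\lambda=0$. So $W$ generates all binary forms of degree greater than $d$. Cancelling leading forms repeatedly gives $I_{d+j}=H_jI_d$ for $j\geq0$, and thus $I_{d-j}I_{d+j}\subset I_dI_d$.
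\end{proof}

\section{The case of quaternary quartics}\label{sec:quartic}

\begin{lemma}\label{lem:six}
A set $\Gamma\subset\RR\PP^3$ of at most six points in general linear position is $2$-independent.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:basic}(i) we may enlarge $\Gamma$ to six points. Its triples span $20$ planes. As in \cite{BIK}, we use the quadrics in $I_2$ formed by the $10$ pairs of complementary planes.

Let $\Gamma=\{s,t_1,\dots,t_5\}$. The planes $t_1t_2t_3$ and $t_3t_4t_5$ cover $\Gamma\setminus\{s\}$ and miss $s$. The planes $st_1t_2$, $st_1t_3$, $st_2t_3$ have independent equations and their complementary planes miss $s$, so they give three elements of $I_2$ with independent gradients at $s$. This proves (b).

Let $w\in\CC\PP^3\setminus\Gamma$. Each of the $15$ tetrahedra with vertices in $\Gamma$ has at most two face planes through $w$, and it has two only if one of its edge lines contains $w$. Two distinct edge lines meet only in $\Gamma$, so $w$ lies on at most one of them, and some tetrahedron has at most one face plane through $w$. Every plane belongs to three tetrahedra. So at most $29/3<10$ planes contain $w$, and some complementary pair misses $w$. This proves (a).
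\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quartic}]
By Lemmas \ref{lem:six} and \ref{lem:basic}, we have $\dim I_2=10-|\Gamma|$, $\dim\Sigma_{4,4}(\Gamma)=\dim I_2I_2$ and $\dim P_{4,4}(\Gamma)=\dim I^{(2)}_4=35-4|\Gamma|$. If $|\Gamma|\leq4$, Theorem \ref{thm:lagrange} applies.

Otherwise $I_1=0$, so $I^2_4=I_2I_2$. We may assume that $\Gamma$ contains the four coordinate points and $(1,1,1,1)$. Every element of $I_2$ is then a linear form in the six monomials $y_{ij}=x_ix_j$, $i<j$, and this linear form vanishes at $y=(1,\dots,1)$. A quadratic relation among the elements of a basis of $I_2$ is therefore a quadratic relation among the $y_{ij}$ that is singular at $(1,\dots,1)$. This is the usual description of the quadrics that survive a projection; compare \cite{BIKV}. The only monomial that occurs more than once among the products $y_{ij}y_{kl}$ is $x_1x_2x_3x_4$, so the relation has the form
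$$c_1y_{12}y_{34}+c_2y_{13}y_{24}+c_3y_{14}y_{23}.$$
Its partial derivatives at $(1,\dots,1)$ are the $c_i$, so it is zero. Thus $\dim I_2I_2=\binom{11-|\Gamma|}{2}$. This is $15=35-20$ for five points, and $10<11=35-24$ for six.
\end{proof}

\section{Explicit differences for small sets of points}\label{sec:example}

Assertion \eqref{eq:equal} is true as stated for $d\leq3$. Indeed, if $|\Gamma|\leq\binom{d+1}{2}$ and $a>0$, then $I_{d-1}\neq0$. Hence $a+1\leq h=d-\dim I_{d-1}+\dim I_{d-2}\leq d-1\leq2$, which forces $(a,h)=(1,2)$. The assertion fails for every larger $d$, and so does its counterpart for cones.

\begin{example}\label{ex:cubic}
Let $d\geq4$ and $\Gamma=\{(t,t^3)\mid t=1,\dots,3d-2\}$, so that $|\Gamma|\leq\binom{d+1}{2}$. No three of the points are collinear, since their parameters would sum to zero. Put $F=y-x^3$, $\pi(t)=\prod_{i=1}^{3d-2}(t-i)$ and $\sigma=\sum_{i=1}^{3d-2}i$.

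For $j\geq1$, the substitution $(x,y)=(t,t^3)$ maps $H_j$ onto the span of the $t^i$ with $0\leq i\leq3j$ and $i\neq3j-1$. Its kernel consists of the multiples of $F$. Hence $r_j=3j$ for $1\leq j\leq d-1$. Modulo $F$, the space $I_d$ has a basis $G_1,G_2$ with images $\pi(t)$ and $t(t+\sigma)\pi(t)$. So $r_d=3d-2=|\Gamma|$.

The common complex affine zeroes of $F$ and $G_1$ are the points of $\Gamma$, and their gradients there are independent because $\pi$ has simple roots. The cubic $F=0$ has one point at infinity, and $G_2$ does not vanish there, since its coefficient of $y^d$ is $1$. Thus $\Gamma$ is $d$-independent with $(a,h)=(1,3)$, and Theorem \ref{thm:ternary} gives $\dim I^{(2)}_{2d}-\dim I^2_{2d}=1$.

For $d=4$ the failure of \eqref{eq:equal} can be seen directly. The space $I^2_8=I_3I_5+I_4I_4$ is spanned by $FI_5$ and $G_1^2,G_1G_2,G_2^2$. Therefore
$$\dim I^2_8\leq(21-10)+3=14<15=45-30\leq\dim I^{(2)}_8.$$
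\end{example}

\end{document}
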